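\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\N{\mathbb N}\def\X{\mathbb X}
\def\Oc{\mathcal O}\def\Ac{\mathcal A}\def\Fc{\mathcal F}
\def\Pb{\mathbf P}\def\Eb{\mathbf E}
\def\on{\omega^{\natural}}\def\Wn{W^{\natural}}
\def\dist{\operatorname{dist}}\def\diam{\operatorname{diam}}

\title[Arbitrary crosses]{Separately holomorphic mappings on arbitrary crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32D15, 32D10}
\keywords{Cross theorem, plurisubharmonic measure, holomorphic martingale, Choquet capacity.}

\begin{document}
\begin{abstract}
We prove that every separately continuous and separately holomorphic mapping on an arbitrary cross, with values in a space having the Hartogs extension property, extends holomorphically. This removes the hypotheses of local boundedness and joint continuity from the general cross theorem of V.-A. Nguy\^en. For arbitrary Borel subsets of the closures of strongly pseudoconvex domains we determine the envelope of holomorphy exactly. The proofs use holomorphic martingales, a duality argument and Choquet's theorem.
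\end{abstract}
\maketitle

\section{Introduction}

Complex manifolds and spaces are finite dimensional and countable at infinity. Target spaces are reduced and irreducible. We write $E$ for the unit disc, ``psh'' for plurisubharmonic, and ``pluripolar'' for locally pluripolar. We study the following question from \cite{N2}.

\medskip
\noindent{\bf PROBLEM.} {\it Let $D\subset X$ and $G\subset Y$ be open sets in complex manifolds, let $A\subset\overline D$, $B\subset\overline G$, and form the cross
$$W=\X(A,B;D,G):=\big(A\times(G\cup B)\big)\cup\big((D\cup A)\times B\big).$$
Find the largest open set to which all separately continuous, separately holomorphic mappings $f:W\to Z$ extend holomorphically, with boundary values $f$ in a suitable sense.}
\medskip

The interior case, $A\subset D$ and $B\subset G$, goes back to Hartogs, Bernstein, Siciak and Zahariuta; see \cite{JP}. For targets with the Hartogs extension property it was treated by Alehyane--Zeriahi \cite{AZ} on Stein manifolds and by Nguy\^en \cite{N1} on all manifolds. No further condition on $f$ is needed there.

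The boundary case begins with Malgrange--Zerner, Dru\.zkowski \cite{Dr} and Gonchar \cite{Go}. It was developed by Pflug--Nguy\^en \cite{PN1,PN2} and, for mixed crosses, by Sadullaev--Imomkulov \cite{SI}. The most general result we know is Theorem A of \cite{N2}; see also \cite{N3,N4}. It assumes two things that the PROBLEM does not:
\begin{itemize}
\item[(H1)] $f$ is locally bounded along the part of $W$ outside $D\times G$;
\item[(H2)] $f|_{A\times B}$ is continuous at the points of $(A\cap\partial D)\times(B\cap\partial G)$.
\end{itemize}
The closest result without them is \cite[Theorem B]{PN1}. It concerns scalar functions on Riemann surfaces, with $A$ and $B$ lying on Jordan arcs. In that setting it also allows locally bounded slices with angular limits. Optimality of the envelope was studied in \cite{PN3} for crosses of the types considered by those authors.

Our first purpose is to remove (H1) and (H2) in all dimensions, with no condition on $A$, $B$ or the boundaries, and with no loss in the domain of extension. Our second purpose is to identify that domain for Borel sets in B-regular domains, and to show that it is optimal in the strongly pseudoconvex case.

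Section 2 states the results. Section 3 develops the tools. Theorem A is proved in Sections 4--6 and Theorem B in Section 7. Section 8 contains applications and examples showing the limits of both theorems. Theorem A of \cite{N2} is not used.

\section{Preliminaries and statement of the main results}

\subsection{Approach regions and relative extremal functions}
We follow \cite{N2}. A system $\Ac$ of approach regions assigns to each $\zeta\in\partial D$ a family of open subsets of $D$ adherent to $\zeta$. An $\Ac$-limit is a limit along each of these sets. At points of $D$, and where the family is empty, the approach is unrestricted. Let $\omega_\Ac(\cdot,A,D)$ be the upper regularization of the supremum of all psh $u\le1$ with $\Ac$-$\limsup u\le0$ on $A$. We write $\omega(\cdot,A,D)$ when the approach is unrestricted everywhere.

The set $A$ is {\it locally pluriregular at} $a\in\overline A$ if $\omega_\Ac(\cdot,A\cap U,D\cap U)$ has $\Ac$-limit $0$ at $a$ for every open $U\ni a$. It is {\it locally pluriregular} if this holds at all its points. Let $A^*$ consist of $A\cap\partial D$ and the points of $\overline A\cap D$ at which $A$ is locally pluriregular. Let $\widetilde A$ be the union of all locally pluriregular $P$ with $\overline P\subset A^*$, and put $\widetilde\omega(\cdot,A,D):=\omega_\Ac(\cdot,\widetilde A,D)$.

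\subsection{Martingales and plurisubharmonic measure}
The next notion is a variant of conformal martingales \cite{Sc}. For their role in pluripotential theory see \cite{FO}.

\begin{defi}
A {\rm (holomorphic) martingale} in $D$ is a process $(\xi_t)_{t\ge0}$ with continuous paths in $D$, adapted to a filtration $(\Fc_t)$, such that:
\begin{itemize}
\item[(M1)] if $u$ is bounded and psh on an open set $U\subset D$, and $\sigma\le\tau$ are bounded stopping times with $\xi([\sigma,\tau])\subset U$ on $\{\sigma<\tau\}$, then $u(\xi_\sigma)\le\Eb[u(\xi_\tau)|\Fc_\sigma]$ on $\{\sigma<\tau\}$;
\item[(M2)] the law of $\xi_0$ charges no pluripolar set.
\end{itemize}
We write $\xi_\infty$ for the limit of $\xi_t$ in $X$, when it exists.
\end{defi}

The model is Brownian motion run through a succession of holomorphic discs.

\begin{defi}
A psh function $u:D\to[0,1]$ {\rm vanishes on} $A\subset\overline D$ if $u=0$ on $A\cap D$ outside a pluripolar set, and $u(\xi_t)\to0$ a.s.\ on $\{\xi_\infty\in K\}$ for every martingale $\xi$ and every compact $K\subset A\cap\partial D$. The largest such function is denoted by $\on(\cdot,A,D)$.
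\end{defi}
Its existence is proved in Lemma \ref{basic}.

\subsection{Crosses and target spaces}
Let $\Oc_s(W,Z)$ be the set of $f:W\to Z$ such that $f(a,\cdot)$ is continuous on $G\cup B$ and holomorphic on $G$ for all $a\in A$, and $f(\cdot,b)$ is continuous on $D\cup A$ and holomorphic on $D$ for all $b\in B$. Put
$$\alpha:=\on(\cdot,A,D),\quad\beta:=\on(\cdot,B,G),\quad \Wn:=\{(z,w):\alpha(z)+\beta(w)<1\}.$$
Define $\widehat W$ and $\widehat{\widetilde W}$ in the same way from $\omega$ and $\widetilde\omega$.

A {\it chart} of $Z$ is an open subset identified with a closed analytic subset of some $E^N$. A mapping is {\it locally bounded} along a set if each point of the set has a neighborhood which is mapped into a chart. The space $Z$ has the {\it Hartogs extension property} if holomorphic mappings from Hartogs figures to $Z$ extend to the full polydiscs.

We use standard pluripotential theory \cite{BT,Kl}, Choquet's capacitability theorem \cite[\S30]{Ke}, and the following two results. Discs are holomorphic near $\overline E$, and $\partial E$ carries normalized arc length.

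\begin{thm}[\cite{Po,Ro}]\label{rosay}
If $v$ is upper semicontinuous on a complex manifold, its largest psh minorant at $z$ equals $\inf\int_{\partial E}v\circ\phi$, taken over the discs $\phi$ with $\phi(0)=z$.
\end{thm}

\begin{thm}[{\cite[Theorem 5.1]{N1}}]\label{open}
If $A\subset D$ and $B\subset G$ are open and $Z$ has the Hartogs extension property, then for each $f\in\Oc_s(W,Z)$ there is $\hat f\in\Oc(\widehat W,Z)$ equal to $f$ on $W\cap\widehat W$.
\end{thm}

\subsection{Statement of the main results}

\begin{thmA}
Let $D\subset X$, $G\subset Y$ be open sets in complex manifolds, let $A\subset\overline D$, $B\subset\overline G$ be arbitrary, and let $Z$ have the Hartogs extension property. For every $f\in\Oc_s(W,Z)$ there is a unique $\hat f\in\Oc(\Wn,Z)$ such that:
\begin{itemize}
\item[1)] $\hat f=f$ on $W\cap\Wn$;
\item[2)] for every martingale $\xi$ in $D$ and every compact $K\subset A\cap\partial D$, a.s.\ on $\{\xi_\infty\in K\}$ we have $\hat f(\xi_t,\cdot)\to f(\xi_\infty,\cdot)$ locally uniformly on $\{\beta<1\}$; likewise with the variables exchanged.
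\end{itemize}
It has the following further properties.
\begin{itemize}
\item[3)] If $Z=\C$ and $|f|_W<\infty$, then $|\hat f|\le|f|_{A\times B}^{1-\alpha-\beta}\,|f|_W^{\alpha+\beta}$.
\item[4)] For all systems of approach regions, $\widehat{\widetilde W}\subset\Wn$. Let $a\in\widetilde A\cap\partial D$. If $f$ is locally bounded along $\{a\}\times(G\cup B)$, then $\hat f$ has $\Ac$-limit $f(a,w)$ at $(a,w)$ whenever $\beta(w)<1$; likewise with the variables exchanged. If $b\in\widetilde B\cap\partial G$, $f$ is locally bounded at $(a,b)$, and $f|_{A\times B}$ is continuous there, then $\hat f$ has $\Ac$-limit $f(a,b)$ at $(a,b)$.
\end{itemize}
\end{thmA}

Under (H1) and (H2), Parts 1), 3) and 4) give the extension, the limits and the estimate of \cite[Theorem A]{N2}. Without (H1), limits can fail at individual points (Section 8).

A domain $D\Subset\C^n$ is {\it B-regular} \cite{Si} if every continuous real function on $\partial D$ has a continuous extension to $\overline D$ which is psh in $D$. Strongly pseudoconvex domains are B-regular.

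\begin{thmB}
Let $D\Subset\C^n$, $G\Subset\C^m$ be B-regular domains, and let $A\subset\overline D$, $B\subset\overline G$ be Borel sets.
\begin{itemize}
\item[1)] We have $\on(\cdot,A,D)=\omega(\cdot,A,D)$. Hence Theorem A holds with $\Wn=\widehat W$.
\item[2)] If $D$ and $G$ are strongly pseudoconvex, no point of $\partial\widehat W$ has a neighborhood $\Omega$ such that $\hat f$ extends holomorphically to $\widehat W\cup\Omega$ for all $f\in\Oc_s(W,\C)$.
\end{itemize}
\end{thmB}

\section{Holomorphic martingales and a Two-Constant Theorem}

\subsection{Limits along martingales}
Fix a martingale $\xi$ in $D$. A path {\it ends in} an open set $U\subset D$ if $\xi_t\in U$ for all large $t$. It then ends in a single component of $U$. The letter $n$ denotes an integer time.

\begin{lem}\label{levy}
Let $H\in\Fc_\infty$ be an event on which $\xi$ ends in $U$. Put $H_n:=H\cap\{\xi([n,\infty))\subset U\}$ and $\epsilon_n:=\Pb(H_n^c|\Fc_n)$. For psh $u:U\to[0,1]$ the following are equivalent:
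\begin{itemize}
\item[(a)] $u(\xi_n)\to0$ a.s.\ on $H$;
\item[(b)] $u(\xi_n)\le\epsilon_n$ a.s.\ on $\{\xi_n\in U\}$, for all $n$;
\item[(c)] $u(\xi_t)\to0$ a.s.\ on $H$.
\end{itemize}
\end{lem}
\begin{proof}
Since $H_n\nearrow H$, L\'evy's zero-one law gives $\epsilon_n\to0$ a.s.\ on $H$. So (b) implies (a), as does (c).

Assume (a) and fix $n$. For $t\ge n$ put $y_t:=u(\xi_t)$ if $\xi([n,t])\subset U$, and $y_t:=1$ otherwise. Let $\sigma\ge n$ be a stopping time and $m$ an integer. Apply (M1) from $\sigma$ until time $m$ or the next exit from $U'\Subset U$, whichever comes first, and let $U'\nearrow U$. This gives $y_\sigma\le\Eb[y_m|\Fc_\sigma]$ on $\{\sigma\le m\}$. Letting $m\to\infty$,
$$y_\sigma\le\Pb(H_n^c|\Fc_\sigma)\quad\text{on }\{\sigma<\infty\}.$$
The choice $\sigma=n$ gives (b). Now let $0<\delta<1$, and let $\sigma$ be the first time $\ge n$ at which $\xi$ is outside $\{u<\delta\}$. Then $y_\sigma\ge\delta$. So the event $\Lambda$ that $\xi$ does not end in $\{u<\delta\}$ satisfies $\Pb(\Lambda|\Fc_n)\le\epsilon_n/\delta$. L\'evy's law gives $\Pb(\Lambda\cap H)=0$, which is (c).
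\end{proof}

\begin{lem}\label{polar}
1) If $N\subset D$ is pluripolar, then a.s.\ neither $\xi_n$ nor $\xi_\infty$ lies in $N$.

2) Let $O\subset D$ be a domain and $g_1,g_2\in\Oc(O,Z)$. Suppose that, with positive probability, $\xi$ ends in $O$ and $g_1(\xi_t)$, $g_2(\xi_t)$ have a common limit in $Z$. Then $g_1=g_2$.
\end{lem}
\begin{proof}
Take coordinate balls $U_i'\Subset U_i''\Subset U_i\subset D$ such that the $U_i'$ form a locally finite cover. Put $\sigma_0:=0$. Given $\sigma_k$, take the least $i$ with $\xi_{\sigma_k}\in U_i'$, and let $\sigma_{k+1}$ be the minimum of $n$ and the next exit time from $U_i''$. By continuity $\sigma_k=n$ eventually. Suppose that the law of $\xi_{\sigma_k}$ charges no pluripolar set. Josefson's theorem gives a psh $v\le0$ on $U_i$, not identically $-\infty$, with $v=-\infty$ on $N\cap U_i$. Applying (M1) to truncations of $v$, we get $v(\xi_{\sigma_{k+1}})>-\infty$ a.s.\ on the event that $i$ was chosen. Induction proves the assertion on $\xi_n$.

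Next let $v\le0$ be psh on an open set $U$, with $\{v=-\infty\}$ pluripolar. Let $H$ be the event that $\xi$ ends in $U$ and $v(\xi_n)\to-\infty$. Apply Lemma \ref{levy}(b) to $\max(0,1+sv)$ and let $s\searrow0$. We obtain $\epsilon_n=1$ a.s., so $\Pb(H)=0$. This gives the assertion on $\xi_\infty$.

For 2), choose a chart $Z_0$ containing the common limit with positive probability. If $g_1\ne g_2$, the function $v=\log(\|g_1-g_2\|_\infty/2)$ on $g_1^{-1}(Z_0)\cap g_2^{-1}(Z_0)$ contradicts the preceding paragraph.
\end{proof}

For a Suslin set $P\subset X$ and an open set $U\subset D$, let $[P,U]$ be the event that $\xi_\infty\in P$ and $\xi$ ends in $U$. Let $\omega_\xi(\cdot,P,U)$ be the largest psh $u:U\to[0,1]$ with $u(\xi_t)\to0$ a.s.\ on $[P,U]$.

We shall use the level set device of \cite[Section 3.2]{N2}:
\begin{equation}\label{glue}
\begin{gathered}
\text{if $u$ is psh on $U$, $c>0$, and $v\le1$ is psh on $\{u<c\}$,}\\
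\text{then $\max(cv,u)$, extended by $u$, is psh on $U$.}
\end{gathered}
\end{equation}

\begin{lem}\label{basic}
1) The functions $\omega_\xi(\cdot,P,U)$ and $\on(\cdot,A,D)$ exist.

2) Let $g\in\Oc(U,\C)$ and $0<m\le M$. If $|g|\le M$ and $\limsup|g(\xi_t)|\le m$ a.s.\ on $[P,U]$, then $|g|\le m\,(M/m)^{\omega_\xi(\cdot,P,U)}$.

3) If $P_j\subset P$ increase, $U_j\nearrow U$, and $[P_j,U_j]\nearrow[P,U]$ up to a null set, then $\omega_\xi(\cdot,P_j,U_j)\searrow\omega_\xi(\cdot,P,U)$.

4) Let $0<c\le1$. Each component $O$ of $\{\omega_\xi(\cdot,P,U)<c\}$ satisfies $\Pb[P,O]>0$. For each component $O$ of $\{\on(\cdot,A,D)<c\}$, either $A\cap O$ is nonpluripolar, or $\Pb[K,O]>0$ for some martingale and some compact $K\subset A\cap\partial D$.
\end{lem}
\begin{proof}
Both defining families are stable under finite maxima. By Choquet's lemma and \cite{BT}, the regularized supremum of either is, off a pluripolar set, an increasing limit of members. By Lemma \ref{polar} it inherits the inequalities of Lemma \ref{levy}(b). This proves 1). For 2), use $\log^+(|g|/m)/\log(M/m)$. In 3), the decreasing limit belongs to the defining family. If 4) failed, \eqref{glue} with $v=1_O$ would give a larger member of the family.
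\end{proof}

By Part 4) and Lemma \ref{polar}, a holomorphic mapping on one of these sublevel sets is determined by its limits along the relevant martingales, together with its values on $A\cap D$ in the case of $\on$. We call this {\it uniqueness on slices}.

\subsection{Construction of martingales}
The next two statements adapt Poletsky's iteration of discs \cite{Po}; see also \cite{ES,N2}.

\begin{lem}\label{chain}
For $n\ge0$ let $O_n\subset D$ be open, $\rho_n:O_n\to(0,\infty]$ continuous, and $\delta_n>0$. Suppose that each $z\in O_n$ is the center of a disc $\phi$ in $D$ which lies in a coordinate patch, has diameter $<\rho_n(z)$, and satisfies $\int_{\partial E}1_{D\setminus O_{n+1}}\circ\phi<\delta_n$. Then every absolutely continuous probability on $O_0$ is the initial law of a martingale such that, with probability at least $1-\sum\delta_n$,
\begin{equation}\label{success}
\xi_n\in O_n\quad\text{and}\quad\diam\xi([n,n+1])<\rho_n(\xi_n)\qquad\text{for all }n.
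\end{equation}
\end{lem}
\begin{proof}
Translates of $\phi$ serve for all centers near $z$. A countable cover therefore gives a Borel choice of discs. If $\xi_n\in O_n$, let $\xi$ on $[n,n+1]$ be the image, under the disc chosen at $\xi_n$, of an independent Brownian motion started at $0$ and stopped on $\partial E$. Here the time interval $[0,\infty]$ is rescaled to $[n,n+1]$. If $\xi_n\notin O_n$, keep $\xi$ constant on $[n,n+1]$. Property (M1) follows from optional stopping for subharmonic functions on each of these intervals.
\end{proof}

\begin{prop}\label{compare}
Let $P\subset\overline D$ be locally pluriregular for a system $\Ac$, and let $T\supset P$ be a $G_\delta$ subset of $X$. Let $u:D\to[0,1]$ be psh, with $u(\xi_t)\to0$ a.s.\ on $\{\xi_\infty\in T\}$ for every martingale $\xi$. Then $u$ has $\Ac$-limit $0$ at each point of $P$.
\end{prop}
\begin{proof}
Fix a complete metric on $X$ and open sets $T_n\searrow T$. Given $\delta>0$, put $\delta_n:=2^{-n-1}\delta$ and $\rho_n:=2^{-n-1}\min(1,\dist(\cdot,X\setminus T_n))$. Let $O_n$ be the union of the sets
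$$\{z\in D\cap U:\ \omega_\Ac(z,P\cap U,D\cap U)<\delta_n\}$$
over all coordinate balls $U$ with $\diam U<\inf_U\rho_n$. For each $a\in P$ and each approach region at $a$, the set $O_n$ contains the points of that region close to $a$. Hence
$$\omega(\cdot,O_{n+1}\cap U,D\cap U)\le\omega_\Ac(\cdot,P\cap U,D\cap U),$$
and Theorem \ref{rosay} provides the discs needed in Lemma \ref{chain}.

A path satisfying \eqref{success} converges. Its limit lies in $T$, because $\xi_j\in T_j$ and
$$\dist(\xi_{n+1},X\setminus T_j)\ge(1-2^{-n-1})\dist(\xi_n,X\setminus T_j),\qquad n\ge j.$$
Thus $\Eb u(\xi_0)\le\delta$ for every absolutely continuous initial law on $O_0$. So $u\le\delta$ on $O_0$.
\end{proof}

A {\it mixture} of countably many martingales is obtained by choosing one of them at time $0$, each with positive probability.

\begin{cor}\label{count}
1) For open $U\subset X$, the function $\on(\cdot,A\cap U,D\cap U)$ has $\Ac$-limit $0$ on $\widetilde A\cap U$. In particular $\on(\cdot,A,D)\le\widetilde\omega(\cdot,A,D)$.

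2) If $A$ is Suslin, a psh $u:D\to[0,1]$ vanishes on $A$ if and only if $u(\xi_t)\to0$ a.s.\ on $\{\xi_\infty\in A\}$ for all $\xi$. Moreover $\on(\cdot,A,D)=\omega_\xi(\cdot,A,D)$ for some $\xi$, and for every mixture containing it.

3) For any $A$, the function $\on(\cdot,A,D)$ is unchanged if $A\cap\partial D$ is replaced by a suitable $\sigma$-compact subset, or by any larger subset.
\end{cor}
\begin{proof}
1) Let $u$ be this function. Removing a pluripolar set does not change relative extremal functions in a ball, so $u=0$ on $A^*\cap D\cap U$. By upper semicontinuity $u$ tends to $0$ at these points. Let $P$ be locally pluriregular with $\overline P\subset A^*$. By inner regularity of the law of $\xi_\infty$, Proposition \ref{compare} applies in $D\cap U$ to $P\cap U$ and $T=\overline P\cap U$.

2) Necessity follows from inner regularity and Lemma \ref{polar}. Conversely, if $A\cap\{u>0\}$ were nonpluripolar, it would contain a nonpluripolar compact set $K$, by \cite{BT}. This contradicts Proposition \ref{compare} with $P=K^*\neq\varnothing$ and $T=K$.

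Fix a probability $\lambda$ on $D$ with positive smooth density. A mixture $\xi$ of a minimizing sequence minimizes $\int\omega_\xi(\cdot,A,D)\,d\lambda$. Mixing in another martingale can only decrease $\omega_\xi$, and so leaves it unchanged. Hence $\omega_\xi$ vanishes on $A$, and equals $\on$.

3) Minimize $\int\on\,d\lambda$ in the same way over the $\sigma$-compact subsets.
\end{proof}

\section{A local version of Theorem A}

In this section and the next, $\xi$ and $\eta$ are martingales in $D$ and $G$, and $K\subset\overline D$, $L\subset\overline G$ are compact. The finite sums below replace the Gonchar--Carleman operator of \cite{Go,PN1}. They come from the Hahn--Banach duality familiar in interpolation theory and optimal recovery.

\begin{prop}\label{local}
Let $U\subset D$, $V\subset G$ be open, $u:=\omega_\xi(\cdot,K,U)$, $v:=\omega_\eta(\cdot,L,V)$, and let $Z_0$ be a chart. Let $\kappa:K\times L\to Z_0$ be continuous. Suppose that for each $a\in K$ and $b\in L$ we are given $g_a\in\Oc(V,Z_0)$ and $h_b\in\Oc(U,Z_0)$ with
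$$g_a(\eta_t)\to\kappa(a,\eta_\infty)\text{ a.s.\ on }[L,V],\qquad h_b(\xi_t)\to\kappa(\xi_\infty,b)\text{ a.s.\ on }[K,U].$$
Then there is a holomorphic $F:\{u(z)+v(w)<1\}\to Z_0$ such that, a.s.\ on $[K,U]$, $F(\xi_t,\cdot)\to g_{\xi_\infty}$ locally uniformly on $\{v<1\}$, and likewise in the other variable. For scalar data bounded by $1$ we have $|F|\le|\kappa|_{K\times L}^{1-u-v}$.
\end{prop}
\begin{proof}
First take scalar data bounded by $1$. For $n\ge0$, uniform continuity gives a finite set $L_n\subset L$ such that each $\kappa(\cdot,b)$ is uniformly within $e^{-n}$ of $0$ or of some $\kappa(\cdot,b')$ with $b'\in L_n$. We take $L_n=\varnothing$ if $|\kappa|_{K\times L}\le e^{-n}$. For finitely supported $c=(c_a)_{a\in K}$ put
$$M(c):=\max_{b\in L_n}\Big|\sum_ac_a\kappa(a,b)\Big|+e^{-n}\|c\|_1.$$
The function $\sum c_ag_a$ is bounded by $e^nM(c)$, and its limits on $[L,V]$ are bounded by $M(c)$. Lemma \ref{basic} gives $|\sum c_ag_a(w)|\le e^{nv(w)}M(c)$. By the Hahn--Banach theorem in $\ell^\infty(L_n)\oplus_1\ell^1(K)$, for each $w\in V$ there are numbers $\nu_b=\nu_b(n,w)$, $b\in L_n$, with
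\begin{equation}\label{HB}
\sum_b|\nu_b|\le e^{nv(w)},\qquad\Big|g_a(w)-\sum_b\nu_b\kappa(a,b)\Big|\le e^{n(v(w)-1)}\quad(a\in K).
\end{equation}
Exchanging the variables gives numbers $\mu_a=\mu_a(m,z)$ with the analogous properties. Put
$$F_n(z,w):=\sum_b\nu_b(n,w)h_b(z),\qquad F'_m(z,w):=\sum_a\mu_a(m,z)g_a(w).$$
Comparing both with $\sum\mu_a\nu_b\kappa(a,b)$ yields
$$|F_n-F'_m|\le e^{mu(z)+nv(w)}(e^{-m}+e^{-n}).$$
Take $n=m$ and $n=m+1$. Where $\gamma:=1-u-v$ is positive, both sequences converge locally uniformly to the same function $F$, and
\begin{equation}\label{rate}
|F-F_n|\le8e^{-n\gamma}/(1-e^{-\gamma}).
\end{equation}
Each $F_n$ is holomorphic in $z$ and each $F_m'$ is holomorphic in $w$. By Hartogs' theorem $F$ is holomorphic.

Fix $w$ with $v(w)<1$. A.s.\ on $[K,U]$ we have $u(\xi_t)\to0$ and $F_n(\xi_t,w)\to\sum\nu_b\kappa(\xi_\infty,b)$ for all $n$. So \eqref{HB} and \eqref{rate} give $F(\xi_t,w)\to g_{\xi_\infty}(w)$. Since $F_0=0$, \eqref{rate} also bounds $F$. A countable dense set of points $w$ and Montel's theorem then give locally uniform convergence. The other variable is symmetric.

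If $|\kappa|_{K\times L}\le e^{-n}$ then $F_n=0$. Hence $|F|\le8e\,|\kappa|_{K\times L}^\gamma/(1-e^{-\gamma})$. By uniqueness on slices, the $p$-th powers of the data produce $F^p$. Taking $p$-th roots and letting $p\to\infty$ removes the constant.

For $Z_0\subset E^N$, treat each coordinate in this way. A coordinate of $F$ of modulus $1$ at some point would be constant on a component of a slice. This contradicts its limits, by Lemma \ref{basic}, 4). So $F$ takes values in $E^N$. If $\chi\in\Oc(E^N,\C)$ is zero on $Z_0$, then $\chi\circ F=0$ by uniqueness on slices. Thus $F$ takes values in $Z_0$.
\end{proof}

\section{A version of Theorem A for continuous mappings}

\begin{prop}\label{cont}
Let $D$, $G$ be connected, and let $Z$ have the Hartogs extension property. Assume that $\Pb(\xi_\infty\in K)>0$ and $\Pb(\eta_\infty\in L)>0$. Let $f\in\Oc_s(\X(K,L;D,G),Z)$ be continuous. Then there is a holomorphic
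$$F:\{\omega_\xi(z,K,D)+\omega_\eta(w,L,G)<1\}\to Z$$
such that, a.s.\ on $\{\xi_\infty\in K\}$, $F(\xi_t,\cdot)\to f(\xi_\infty,\cdot)$ locally uniformly on $G$, and likewise in the other variable.
\end{prop}
\begin{proof}
Call an open subset of $D$ {\it absorbing} if $\xi$ ends in it a.s.\ on $\{\xi_\infty\in K\}$, and similarly in $G$. Call an open set $V\subset G$ {\it good} if there are an absorbing $D_V$ and $F_V\in\Oc(D_V\times V,Z)$ such that, a.s.\ on $\{\xi_\infty\in K\}$, $F_V(\xi_t,\cdot)\to f(\xi_\infty,\cdot)$ locally uniformly on $V$.

The union of two good sets $V,V'$ is good. Indeed, the components $O$ of $D_V\cap D_{V'}$ with $\Pb[K,O]>0$ form an absorbing set. Over them $F_V$ and $F_{V'}$ agree on $V\cap V'$, by Lemma \ref{polar}.

\smallskip
\noindent{\bf Step 1:} {\it Extension near $K\times L$.}
By continuity and compactness, write $K=\bigcup K_i$ and $L=\bigcup L_j$ as finite unions of compact sets, with open neighborhoods $U_i$, $V_j$ such that $f$ maps the part of the cross in $U_i\times V_j$ into a chart. Put
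$$D_i:=\{\omega_\xi(\cdot,K_i,D\cap U_i)<\tfrac12\},\qquad G_j:=\{\omega_\eta(\cdot,L_j,G\cap V_j)<\tfrac12\}.$$
Proposition \ref{local} gives $F_{ij}\in\Oc(D_i\times G_j,Z)$. Uniqueness on slices gives $F_{ij}=F_{i'j}=F_{i'j'}$ on overlaps. We obtain a mapping $F_0$ on the product of the absorbing sets $D_0:=\bigcup D_i$ and $G_0:=\bigcup G_j$. It has the required limits in both variables. In particular $G_0$ is good and nonempty.

\smallskip
\noindent{\bf Step 2:} {\it The good sets cover $G$.}
It suffices to show that their union is closed in $G$. Let $w_0$ lie in its closure. Choose coordinate balls $w_0\in V'\Subset V$ and a new finite decomposition $K=\bigcup K_i$ into compact sets, with $f(K_i\times V)$ in a chart $Z_i$. Choose a good set $V_1$ and a closed ball $Q\subset V'\cap V_1$. Put
$$U_i:=\{z\in D_{V_1}:\ F_{V_1}(\{z\}\times Q)\subset Z_i\}.$$
This set is open, and $\xi$ ends in it a.s.\ on $\{\xi_\infty\in K_i\}$.

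Apply Proposition \ref{local} to $K_i,Q,U_i,V$, with $g_a=f(a,\cdot)$ and $h_b=F_{V_1}(\cdot,b)$. As second martingale take the one that is constant in time and uniformly distributed on $Q$. Its function $v$ is zero inside $Q$, so $v\le1-\delta$ on $V'$ for some $\delta>0$. We get mappings on $\{\omega_\xi(\cdot,K_i,U_i)<\delta\}\times V'$ which equal $F_{V_1}$ for $w\in Q$. By the identity theorem they glue. So $V'$ is good.

\smallskip
\noindent{\bf Step 3:} {\it Completion.}
Let $D'$ be the union of $D_0$ and a relatively compact open subset of $D$, and define $G'$ similarly. By Step 2 and its symmetric version, there are absorbing sets $D''\subset D_0$ and $G''\subset G_0$ such that $F_0$ extends to $D''\times G'$ and to $D'\times G''$, with the required limits. Apply Theorem \ref{open} to $\X(D'',G'';D',G')$. Since $D''$ is absorbing, $\omega(\cdot,D'',D')\le\omega_\xi(\cdot,K,D')$, and similarly in $G'$. We obtain a mapping with the required limits on
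$$\{\omega_\xi(z,K,D')+\omega_\eta(w,L,G')<1\}.$$
Let $D'\nearrow D$ and $G'\nearrow G$. These mappings are compatible by uniqueness on slices. Their domains exhaust the desired set by Lemma \ref{basic}, 3).
\end{proof}

\section{The proof of Theorem A}

\subsection{Proof of Parts 1)--3)}
Uniqueness follows from uniqueness on slices. Paths stay in one component, so we may assume that $D$, $G$ are connected and that $\alpha,\beta<1$. We may also assume that $A\cap\partial D$ and $B\cap\partial G$ are $\sigma$-compact. Indeed, pass to the subsets given by Corollary \ref{count}, 3). By uniqueness, adding a compact set to either of them does not change the extension. So the extension satisfies 2) for every $K$.

\smallskip
\noindent{\bf Step 1:} {\it Reduction to Suslin sets.}
Write $B\cap\partial G$ as an increasing union of compact sets $Q_k$, and fix metrics on $Y$ and $Z$. For $a\in A$, continuity of $f(a,\cdot)$ gives a sequence $m(a)=(m_k)\in\N^\N$ of positive integers such that $(z,g)=(a,f(a,\cdot))$ satisfies, for all $k$,
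\begin{equation}\label{modulus}
\dist(g(w),f(z,b))\le1/k\quad\text{if }b\in Q_k,\ w\in G,\ \dist(w,b)<1/m_k.
\end{equation}
Let $\Gamma$ be the closure of $\{(a,f(a,\cdot),m(a)):a\in A\}$ in $(D\cup A)\times\Oc(G,Z)\times\N^\N$. Each $f(\cdot,b)$ is continuous. Hence every $(z,g,m)\in\Gamma$ satisfies \eqref{modulus}, and $g=f(z,\cdot)$ on $B\cap G$. Consequently
\begin{equation}\label{limit}
\lim_{G\ni w\to b}g(w)=f(z,b),\qquad b\in B.
\end{equation}
The space $\Oc(G,Z)$ is Polish. So is the part of $\Gamma$ over $D$, or over a compact subset of $A$.

The projection of the part over $D$ is a Suslin set containing $A\cap D$. Add its points to $A$. For each new point $z$ choose some $(z,g,m)\in\Gamma$ and put $f(z,\cdot):=g$. By \eqref{limit}, $f$ belongs to $\Oc_s$ on the enlarged cross. Then enlarge $B$ in the same way. The functions $\alpha,\beta$ can only decrease. In the scalar case $|f|_W$ and $|f|_{A\times B}$ are unchanged, since the new values are limits of the corresponding old ones. So it suffices to treat Suslin sets $A$, $B$.

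Choose $\xi,\eta$ with $\alpha=\omega_\xi(\cdot,A,D)$ and $\beta=\omega_\eta(\cdot,B,G)$, by Corollary \ref{count}. From now on $\Gamma$ is formed for the enlarged cross.

\smallskip
\noindent{\bf Step 2:} {\it A Lusin type argument.}
Since $\beta<1$, we have $\Pb(\eta_\infty\in B)>0$. By \eqref{limit} and Lemma \ref{polar}, every $(a,g,m)\in\Gamma$ with $a\in A$ has $g=f(a,\cdot)$.

Let $\mu$ be the law of $\xi_\infty$, let $K\subset A$ be compact, and let $\pi$ be the first projection. Apply Choquet's theorem to the capacity $\mu^*\circ\pi$ on the part of $\Gamma$ over $K$. We get a compact subset $\Gamma'$ whose projection $K'$ has $\mu(K\setminus K')$ as small as we wish. The mapping $K'\ni a\mapsto f(a,\cdot)\in\Oc(G,Z)$ has compact graph, so it is continuous. Each $m_k$ is bounded on $\Gamma'$. By \eqref{modulus}, the mappings $f(a,\cdot)$, $a\in K'$, are therefore equicontinuous at every point of $B\cap\partial G$. Hence $f$ is continuous on $K'\times(G\cup B)$.

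Taking finite unions, and arguing symmetrically, we find increasing compact sets $K_j\subset A$ and $L_j\subset B$ such that $f$ is continuous on $\X(K_j,L_j;D,G)$ and
$$\Pb(\xi_\infty\in A\setminus K_j)\to0,\qquad\Pb(\eta_\infty\in B\setminus L_j)\to0.$$

\smallskip
\noindent{\bf Step 3:} {\it Construction of $\hat f$.}
Apply Proposition \ref{cont} to these crosses, for large $j$. By uniqueness on slices and Lemma \ref{basic}, 3), the extensions glue to $\hat f\in\Oc(\Wn,Z)$. A.s.\ on $\{\xi_\infty\in A\}$ we have $\hat f(\xi_t,\cdot)\to f(\xi_\infty,\cdot)$, and similarly for $\eta$.

For $b\in B\cap G$, the mappings $\hat f(\cdot,b)$ and $f(\cdot,b)$ have the same limits along $\xi$, so they agree. By symmetry 1) follows. Mixing another martingale into $\xi$ changes neither $\Wn$ nor the limits along $\eta$, and hence does not change $\hat f$. This proves 2). For 3), normalize $|f|_W=1$, apply the estimate of Proposition \ref{local} to $K_j,L_j,D,G$, and let $j\to\infty$.\qed

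\subsection{Proof of Part 4)}
We return to the original sets. The inclusion is Corollary \ref{count}, 1). For open $U\subset X$ put $\alpha_U:=\on(\cdot,A\cap U,D\cap U)$, and define $\beta_V$ similarly. These functions increase as $U$, $V$ shrink.

Suppose that $f(W\cap(U\times V))$ lies in a chart $Z_0$. Apply Parts 1)--3) to the coordinates of $f$ on this smaller cross. As at the end of Section 4, the extension has values in $Z_0$. By uniqueness it equals $\hat f$. Thus
\begin{equation}\label{chart}
\hat f(\{\alpha_U+\beta_V<1\})\subset Z_0.
\end{equation}
At a corner $(a,b)$ as in the statement, Part 3) gives, for any $0<\epsilon<1$ and small $U$, $V$,
$$\|\hat f-f(a,b)\|_\infty\le2\epsilon^{1-\alpha_U-\beta_V}\quad\text{on }\{\alpha_U+\beta_V<1\}.$$
With Corollary \ref{count}, 1), this proves the last assertion.

Now let $f$ be locally bounded along $\{a\}\times(G\cup B)$. Fix a component $G^0$ of $G$ on which $\beta<1$. The sets $R(U,\delta):=\{\alpha_U<\delta\}$, with $U\ni a$ and $0<\delta<1$, form a filter base $\mathcal R$. By Corollary \ref{count}, 1), it suffices to prove that $\hat f(z,\cdot)\to f(a,\cdot)$ along $\mathcal R$, locally uniformly on $G^0$.

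\smallskip
\noindent{\bf Step 1:} {\it There is $b\in B$ with $\beta_V\not\equiv1$ on $G^0\cap V$ for all open $V\ni b$.}
This is clear if $B\cap G^0$ is nonpluripolar. Otherwise, by Lemma \ref{basic}, 4), some martingale $\eta$ in $G^0$ has its limit in a compact $L\subset B\cap\partial G$ with positive probability. Take $b$ in the support of the law of $\eta_\infty$ restricted to $L$, and let $b\in V'\Subset V$. Start $\eta$ at a large time $n$, condition on $\eta_n\in V'$, and stop it on leaving $V'$. By Lemma \ref{polar} this is a martingale in $G^0\cap V$. Its limit lies in $L\cap\overline{V'}$ with positive probability, as required.

Choose $U\ni a$, $V\ni b$ and $Z_0$ with $f(W\cap(U\times V))\subset Z_0$. Let $O$ be a component of $G^0\cap V$ on which $\beta_V<1$.

\smallskip
\noindent{\bf Step 2:} {\it If $A\ni a_k\to a$, then $f(a_k,\cdot)\to f(a,\cdot)$ locally uniformly on $G^0$.}
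In the chart, the differences are uniformly bounded on $O$ and tend to $0$ pointwise on $B\cap V$. Use the alternative in Lemma \ref{basic}, 4). In the first case they tend to $0$ on $O$ by Montel's theorem. In the second they do so by Egorov's theorem and Lemma \ref{basic}, 2). Local boundedness along $\{a\}\times G$ and Vitali's theorem spread the convergence to $G^0$.

\smallskip
\noindent{\bf Step 3:} {\it Let $\Delta_0\subset\Delta\Subset G^0$ be concentric coordinate polydiscs of radii $r_0\le r$. Suppose that one chart contains $f(\{a\}\times\overline\Delta)$ and $\hat f(R(U,\delta)\times\Delta_0)$, for some $U,\delta$. Then the desired convergence holds on $\Delta$.}

For small $\delta$ we have $R(U,\delta)\times\Delta\subset\Wn$. In the chart write $\hat f(z,w)-f(a,w)=\sum c_\nu(z)w^\nu$ on $R(U,\delta)\times\Delta_0$. Then $\|c_\nu\|_\infty\le2r_0^{-|\nu|}$. Given $0<\epsilon<1$, use Step 2 to shrink $U$ so that $\|f(a',\cdot)-f(a,\cdot)\|_\infty\le\epsilon$ on $\Delta$ for all $a'\in A\cap U$. By Parts 1) and 2), the values and martingale limits of $c_\nu$ on $A\cap U$ are bounded by $\epsilon r^{-|\nu|}$. The maximality of $\alpha_U$ and \eqref{glue} give
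$$\|c_\nu(z)\|_\infty\le(\epsilon r^{-|\nu|})^{1-\theta}(2r_0^{-|\nu|})^\theta,\qquad z\in R(U,\theta\delta),\ 0<\theta<1.$$
Given $r'<r$, fix $\theta$ with $r^{1-\theta}r_0^\theta>r'$. On the polydisc of radius $r'$ the series converges, and its sum is $O(\epsilon^{1-\theta})$. For small $\epsilon$, the identity theorem shows that $f(a,\cdot)$ plus this sum takes values in the chart and equals $\hat f(z,\cdot)$. This proves Step 3.

\smallskip
Consider the open set of points of $G^0$ near which the convergence is uniform. It contains $O$, by \eqref{chart} and Step 3. If $w_0\in G^0$ is in its closure, apply Step 3 to a small $\Delta\ni w_0$ centered in the set and a much smaller $\Delta_0$. So the set is closed, and equals $G^0$.\qed

\section{The proof of Theorem B}

Write $\omega_S:=\omega(\cdot,S\cap\overline D,D)$, and let $\|\cdot\|$ be the norm of $L^1(D)$. If $U\subset\C^n$ is open, $\omega_U$ is zero on $U\cap D$. For $S\subset\overline D$, each competitor for $\omega_S$ is below $\epsilon$ near $S$. By Choquet's lemma there are thus decreasing open sets $V_k\supset S$ with
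\begin{equation}\label{outer}
\omega_{V_k}\nearrow\omega_S\quad\text{off a pluripolar set.}
\end{equation}
We shall show that $S\mapsto\|1-\omega_S\|$ is a Choquet capacity on $\overline D$. For subsets of $D$ this is known; see \cite[Section 3]{ES}. The difficulty at the boundary is that the irregular points of a set need not be negligible, as a Cantor set of positive length in $\partial E$ shows.

\begin{lem}\label{away}
Let $U\supset S$ be open and $\epsilon>0$. There are an open $U'$ with $S\subset U'\subset U$ and a psh $\psi\le0$ with $\|\psi\|<\epsilon$, such that $\omega_S+\psi\le\omega_{U'}$ on $D\setminus U$.
\end{lem}
\begin{proof}
B-regularity gives a continuous $\rho$ on $\overline D$, zero on $\partial D$ and negative in $D$, with $\rho-|z|^2$ psh. Cover $D\setminus U$ by compact subsets $C_k\ni p_k$, locally finite in $D$, so small that $|\rho(z)|+|z-p_k|^2\le2|\rho(p_k)|$ on $C_k$. Let $\delta>0$ and $r_k^2:=2|\rho(p_k)|/\delta$. The function
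$$v_k(z):=(\rho(z)-|z-p_k|^2)/r_k^2$$
is negative and psh. It is at least $-\delta$ on $C_k$, and at most $-1$ outside the closed ball $Q_k$ with center $p_k$ and radius $r_k$.

By quasicontinuity \cite{BT} and Dini's theorem, the convergence in \eqref{outer} is uniform on $C_k$ outside an open set $O\Subset D$ of arbitrarily small capacity. The norm of $\omega_O-1$ tends to $0$ with that capacity. So there are an open $U_k\supset S$ and a psh $\psi_k\le0$ with $\|\psi_k\|<2^{-k}\delta$ and $\omega_S+\psi_k\le\omega_{U_k}+\delta$ on $C_k$.

Put $U':=U\setminus\bigcup_k(Q_k\setminus U_k)$. We have $p_k\notin U$, and $r_k\to0$ if the cover is infinite. So the $Q_k$ are locally finite in $U$, and $U'$ is an open neighborhood of $S$. On $U'\cap D$ we have $\omega_{U_k}+v_k\le0$. Therefore $\omega_{U_k}+v_k\le\omega_{U'}$ on $D$. Take $\psi:=\sum\psi_k-2\delta$, with $\delta$ small.
\end{proof}

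\begin{lem}\label{minor}
Let $u:D\to[0,1]$ be psh. Suppose that $u\le C\omega_S$ on $U_0\cap D$, for some constant $C$ and some open $U_0\supset S$. Then for each $\epsilon>0$ there is a psh $u'$, zero near $S$, with $0\le u'\le u$ and $\|u-u'\|<\epsilon$. In particular $u\le\omega_S$.
\end{lem}
\begin{proof}
Fix $N$. By \eqref{outer} and Lemma \ref{away}, choose open sets $U_0\supset U_1\supset\dots\supset U_{N+1}\supset S$ and psh $\psi_j\le0$, $1\le j\le N$, with
$$\|\omega_S-\omega_{U_1}\|<1/N,\qquad\|\psi_j\|<1/N^2,\qquad\omega_S+\psi_j\le\omega_{U_{j+1}}\ \text{on }D\setminus U_j.$$
Let $u'$ be the largest psh minorant of $v:=u\,1_{D\setminus U_{N+1}}$. On $U_1\cap D$ we have $u-u'\le C(\omega_S-\omega_{U_1})$.

Let $z\in D\setminus U_1$, and let $\phi$ be a disc in $D$ centered at $z$. Let $x_t$ be the image under $\phi$ of Brownian motion from $0$, stopped on $\partial E$. Put $\tau_j:=\inf\{t:x_t\in U_j\}$ and $p_j:=\Pb(\tau_j<\infty)$. The $p_j$ decrease, so $p_j-p_{j+1}\le1/N$ for some $1\le j\le N$.

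Subharmonic functions are a.s.\ continuous along Brownian paths \cite{Do}. Hence, for each $i\geq1$, a.s.\ on $\{\tau_i<\infty\}$ we have $\omega_{U_i}=0$ and $u\le C\omega_S$ at the point $x_{\tau_i}\in\partial U_i$. Optional stopping at $\tau_{j+1}$ gives
$$\Eb[\omega_{U_{j+1}}(x_{\tau_j});\tau_j<\infty]\le p_j-p_{j+1}.$$
Optional stopping at $\tau_j$, for $u$ and for $\psi_j$, now gives
\begin{align*}
u(z)&\le\Eb[u(x_\infty);\tau_j=\infty]+C\,\Eb[(\omega_{U_{j+1}}-\psi_j)(x_{\tau_j});\tau_j<\infty]\\
&\le\int_{\partial E}v\circ\phi+\frac CN+C\sum_{i=1}^N|\psi_i(z)|.
\end{align*}
Take the infimum over $\phi$ and use Theorem \ref{rosay}. Altogether $\|u-u'\|=O(1/N)$. The last assertion follows from $u'\le\omega_S$.
\end{proof}

\noindent{\bf Proof of Part 1).}
Let $S_k\nearrow S$ and $u_0:=\lim\omega_{S_k}\ge\omega_S$. Lemma \ref{minor} gives successively psh functions $0\le u_k\le u_{k-1}$, zero near $S_k$, with $\|u_{k-1}-u_k\|<2^{-k}\epsilon$. Their limit is zero near $S$, so $\|u_0\|\le\|\omega_S\|+\epsilon$. Thus
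\begin{equation}\label{incr}
\omega_{S_k}\searrow\omega_S.
\end{equation}
By \eqref{outer} and \eqref{incr}, $\|1-\omega_S\|$ is a Choquet capacity. Hence $\|\omega_A\|=\inf\|\omega_K\|$ over the compact sets $K\subset A$. Also $\omega_A\le\alpha$, by \eqref{outer}. It remains to show that $\alpha\le\omega_K$ for such $K$.

Let $\delta_j\in(0,1)$. Put $O_0:=\{\omega_K<\delta_0\}$ and
$$O_j:=\{z\in D:\ \omega_K(z)<\delta_j,\ \dist(z,K)<1/j\},\qquad j\ge1.$$
Near $K$ we have $\omega_{O_j}\le\omega_K/\delta_j$. Lemma \ref{minor} gives $\omega_{O_j}\le\omega_K$ on $D$. So $\omega_{O_{j+1}}<\delta_j$ on $O_j$, and Lemma \ref{chain} applies with $\rho_j=\infty$. The coordinates of the resulting process are bounded martingales in the usual sense, so it converges a.s. On the event \eqref{success} its limit is in $K$. By Corollary \ref{count}, 2), $\alpha\le\sum\delta_j$ on $O_0$. Letting $\sum_{j\ge1}\delta_j\to0$ and varying $\delta_0$ proves the claim.\qed

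\medskip
\noindent{\bf Proof of Part 2).}
Suppose that such an $\Omega$ exists. We may take it to be a small ball centered at a point of $\partial\widehat W$. If the first coordinate $\zeta$ of the center is in $\partial D$, take $g$ holomorphic near $\overline D$ with $g(\zeta)=1$ and $|g|<1$ on $D$. Hopf's lemma gives $dg(\zeta)\ne0$, so $\sqrt{1-g(z)}$ does not extend. By symmetry we may assume $\Omega\subset D\times G$.

By the maximum principle, $\omega(z,A,D)+\omega(w,B,G)>1$ on a subset of $\Omega$ of positive measure. By \eqref{outer} there are $(z_0,w_0)\in\Omega$, open sets $U\supset A$ and $V\supset B$, and $\epsilon>0$ with
$$\omega(z_0,U\cap D,D)+\omega(w_0,V\cap G,G)>1+5\epsilon.$$
Take compact sets $K_k\nearrow U\cap\overline D$ and $L_k\nearrow V\cap\overline G$. Let $\chi_k:\overline D\to[0,1]$ be continuous, equal to $0$ on $K_k$ and to $1$ off $U$. Its largest psh minorant dominates $\omega_U$ and is continuous on $\overline D$ \cite{Wa}. It is a uniform limit of continuous psh functions defined near $\overline D$ \cite{FW}. Bremermann's approximation theorem on a pseudoconvex neighborhood then gives $p_k$, holomorphic near $\overline D$, and an integer $N_k$ with
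$$N_k^{-1}\log|p_k|\le\chi_k+\epsilon\ \text{on }\overline D,\qquad N_k^{-1}\log|p_k(z_0)|\ge\omega_U(z_0)-\epsilon.$$
Choose $q_k$ similarly for $G$. Taking powers, we may use the same $N_k\ge k$ for both. The functions $P_k:=e^{-(1+2\epsilon)N_k}p_k(z)q_k(w)$ satisfy
$$|P_k|\le1\ \text{on }(K_k\times\overline G)\cup(\overline D\times L_k),\qquad|P_k(z_0,w_0)|\ge e^{\epsilon k}.$$
So $f_c:=\sum c_kP_k$ belongs to $\Oc_s(W,\C)$ for every $c\in\ell^1$.

By \eqref{incr}, each point of $\widehat W$ lies in the domain of extension of some cross $\X(A\cap K_j,B\cap L_j;D,G)$. On that cross the $P_k$ are uniformly bounded. By Theorem A, the value of $\hat f_c$ at the point depends continuously on $c$. The closed graph theorem now shows that the extension operator $\ell^1\to\Oc(\Omega,\C)$ is continuous. This contradicts the unboundedness of $P_k(z_0,w_0)$.\qed

\section{Applications and examples}

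\subsection{Locally pluriregular sets}
Let $A$ and $B$ be $G_\delta$ sets which are locally pluriregular for some systems of approach regions. Proposition \ref{compare} and Corollary \ref{count} give $\alpha\le\omega_\Ac(\cdot,A,D)$, and similarly for $\beta$. So, in arbitrary manifolds, Theorem A extends every $f\in\Oc_s(W,Z)$ to
$$\{\omega_\Ac(z,A,D)+\omega_\Ac(w,B,G)<1\}.$$
Also, by Part 4), the extensions obtained in \cite[Section 10]{N2} for the canonical, angular and conical systems exist without (H1) and (H2), with boundary values as in Part 2).

\subsection{Limits can fail at individual points}
Let $D=\C$ and $A=\overline E$. Let $G$ be the upper half-plane and $B=\R$. Put
$$q(w):=\frac{iw}{(w+i)^2},\qquad f(z,w):=\sum_{k\ge1}\big(z\,q(kw)\big)^k.$$
On $\overline G$ we have $|q|\le\frac12$ and $q(kw)\to0$. So $f\in\Oc_s(W,\C)$, (H2) holds, and the same series defines $\hat f$ on $\C\times G$. Since $q(iy)=y/(1+y)^2$, we get $\hat f(8,i/k)\ge2^k$, while $f(8,0)=0$.

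\subsection{Theorem B fails for arbitrary sets}
Let $D=G=E$. Split $\partial E$ into two Bernstein sets $A$ and $B$, so that neither contains an uncountable closed set. The points where a function has upper limit $\le0$ form a $G_\delta$ set, and a $G_\delta$ set containing $A$ omits only countably many points of $\partial E$. It follows that $A$ and $B$ are locally pluriregular and that $\widehat W=E^2$. The function $f=1/(z-w)$ is even continuous on $W$. By the Luzin--Privalov theorem, an extension with angular limits $f$ would satisfy $(z-w)\hat f\equiv1$ on $E^2$. This is impossible.

\subsection{Theorem B fails for arbitrary bounded domains}
Let $I$ be a closed half of $\partial E$ and let $r_k\nearrow1$ strictly. Successive applications of Runge's theorem give $p\in\Oc(E,\C)$, $p\not\equiv0$, with $\sup_{r_kI}|p|\to0$. Choose open neighborhoods $S_k\Subset E$ of $r_kI$ with $\sup_{S_k}|p|\to0$. Put
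$$D:=(E\times\tfrac14E)\cup\bigcup_k(S_k\times E),\qquad A:=I\times\tfrac12\partial E,\qquad G:=E,\qquad B:=\tfrac12E.$$
A competitor for $\omega(\cdot,A,D)$ is below $\epsilon$ on $r_kI\times\frac12\partial E$ for large $k$. By the maximum principle it is below $\epsilon$ on $r_kI\times\frac14E$. Hence $\omega(\cdot,A,D)<1$, and $D\times B\subset\widehat W$. Define $f(z,w):=p(z_1)\overline w$ on $D\times B$, and $f:=0$ on $A\times G$. Then $f\in\Oc_s(W,\C)$, but $f$ is not holomorphic on $D\times B$. Here $A$ is compact.

\medskip
\noindent{\bf Concluding remarks.}
The last two examples show that $\Wn$ cannot be replaced by $\widehat W$ in Theorem A. Two questions are not settled here. We have proved optimality of $\Wn$ only for Borel sets and strongly pseudoconvex domains. And we do not know whether ``$G_\delta$'' can be replaced by ``Borel'' in Subsection 8.1 for arbitrary boundaries.

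\begin{thebibliography}{PN3}
\bibitem[AZ]{AZ} O. Alehyane, A. Zeriahi, Une nouvelle version du th\'eor\`eme d'extension de Hartogs pour les applications s\'epar\'ement holomorphes entre espaces analytiques, Ann. Polon. Math. 76 (2001), 245--278.
\bibitem[BT]{BT} E. Bedford, B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.
\bibitem[Do]{Do} J. L. Doob, Semimartingales and subharmonic functions, Trans. Amer. Math. Soc. 77 (1954), 86--121.
\bibitem[Dr]{Dr} L. M. Dru\.zkowski, A generalization of the Malgrange--Zerner theorem, Ann. Polon. Math. 38 (1980), 181--186.
\bibitem[ES]{ES} A. Edigarian, R. Sigurdsson, The relative extremal function for Borel sets in complex manifolds, arXiv:math/0607313.
\bibitem[FW]{FW} J. E. Forn\ae ss, J. Wiegerinck, Approximation of plurisubharmonic functions, Ark. Mat. 27 (1989), 257--272.
\bibitem[FO]{FO} M. Fukushima, M. Okada, On conformal martingale diffusions and pluripolar sets, J. Funct. Anal. 55 (1984), 377--388.
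\bibitem[Go]{Go} A. A. Gonchar, On analytic continuation from the ``edge of the wedge'', Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 221--225.
\bibitem[JP]{JP} M. Jarnicki, P. Pflug, Separately Analytic Functions, European Math. Soc., 2011.
\bibitem[Ke]{Ke} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.
\bibitem[Kl]{Kl} M. Klimek, Pluripotential Theory, Oxford Univ. Press, 1991.
\bibitem[N1]{N1} V.-A. Nguy\^en, A general version of the Hartogs extension theorem for separately holomorphic mappings between complex analytic spaces, Ann. Sc. Norm. Super. Pisa (5) 4 (2005), 219--254.
\bibitem[N2]{N2} V.-A. Nguy\^en, A unified approach to the theory of separately holomorphic mappings, Ann. Sc. Norm. Super. Pisa (5) 7 (2008), 181--240; numbering as in arXiv:0704.0897.
\bibitem[N3]{N3} V.-A. Nguy\^en, Recent developments in the theory of separately holomorphic mappings, Colloq. Math. 117 (2009), 175--206.
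\bibitem[N4]{N4} V.-A. Nguy\^en, Corrigendum: Conical plurisubharmonic measure and new cross theorems, arXiv:0901.3222.
\bibitem[PN1]{PN1} P. Pflug, V.-A. Nguy\^en, Boundary cross theorem in dimension 1, Ann. Polon. Math. 90 (2007), 149--192.
\bibitem[PN2]{PN2} P. Pflug, V.-A. Nguy\^en, Generalization of a theorem of Gonchar, Ark. Mat. 45 (2007), 105--122.
\bibitem[PN3]{PN3} P. Pflug, V.-A. Nguy\^en, Envelope of holomorphy for boundary cross sets, Arch. Math. 89 (2007), 326--338.
\bibitem[Po]{Po} E. A. Poletsky, Holomorphic currents, Indiana Univ. Math. J. 42 (1993), 85--144.
\bibitem[Ro]{Ro} J.-P. Rosay, Poletsky theory of disks on holomorphic manifolds, Indiana Univ. Math. J. 52 (2003), 157--169.
\bibitem[SI]{SI} A. S. Sadullaev, S. A. Imomkulov, Continuation of separately analytic functions defined on part of a domain boundary, Math. Notes 79 (2006), 869--877.
\bibitem[Sc]{Sc} L. Schwartz, Semi-martingales sur des vari\'et\'es, et martingales conformes sur des vari\'et\'es analytiques complexes, Lecture Notes in Math. 780, Springer, 1980.
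\bibitem[Si]{Si} N. Sibony, Une classe de domaines pseudoconvexes, Duke Math. J. 55 (1987), 299--319.
\bibitem[Wa]{Wa} J. B. Walsh, Continuity of envelopes of plurisubharmonic functions, J. Math. Mech. 18 (1968), 143--148.
\end{thebibliography}
\end{document}
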